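# The exact hypothesis for models of IZF in realizability and tripos toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maschio and Streicher proved that subtoposes of nested realizability toposes contain internal models of IZF. Maschio and Miquel extended this to all toposes arising from triposes over Set. Both theorems assume sufficiently large inaccessible cardinals. We replace this assumption by one that is necessary and sufficient: every set lies in the well-founded part of some model of ZF. This condition holds in every transitive model of ZFC. It is already necessary for ordinary realizability toposes, and the equivalence holds cardinal by cardinal. We also answer a question of van Oosten on initial ZF-algebras.

## 1. Introduction

We work in ZFC. IZF is intuitionistic Zermelo–Fraenkel set theory with Collection and ∈-induction. A topos *hosts IZF* if it has an object $M$ with a binary relation satisfying every axiom of IZF in the internal logic. A *tripos topos* is a topos $\mathbf{Set}[\mathsf T]$ obtained from a tripos $\mathsf T$ over Set.

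Let $A$ be a partial combinatory algebra (pca) with a sub-pca $A_\#$. As in [MS], $\mathbf{RT}(A,A_\#)$ is the nested realizability topos. Its truth value $u=(A,\emptyset)$ determines an open subtopos $\mathbf{RT}_r(A,A_\#)$ and a closed subtopos $\mathbf{RT}_m(A,A_\#)$. The ordinary realizability topos is $\mathbf{RT}(A)=\mathbf{RT}_r(A,A)$.

### Previous results

Building on Joyal and Moerdijk [JM], Maschio and Streicher [MS, Theorem 4.3] proved that every subtopos of $\mathbf{RT}(A,A_\#)$ induced by a local operator hosts IZF. They assume an inaccessible cardinal above $|A|$.

The strongest later result I know is due to Maschio and Miquel [MM, Theorem 6.1 and Corollary 6.2]. The topos of an implicative algebra hosts IZF if the algebra is smaller than some inaccessible. Hence every tripos topos hosts IZF if there is a proper class of inaccessibles. They remark in [MM, §4] that the inaccessible serves to make their model a set, and so an object of the topos. It is not needed for a proper class model.

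### New results

Models of ZF below are sets and may be ill-founded. We identify the well-founded part $\operatorname{wfp}(N)$ of such a model with a transitive set. An *ω-model* is one with $\omega\in\operatorname{wfp}(N)$. Consider the following statements, where $\kappa$ is an infinite cardinal.

- **(H)** Every set belongs to $\operatorname{wfp}(N)$ for some model $N$ of ZF.
- **(H$_\kappa$)** Every subset of $\kappa$ belongs to $\operatorname{wfp}(N)$ for some model $N$ of ZF.

A set of hereditary cardinality at most $\kappa$ is coded by a subset of $\kappa$, using Gödel pairing and the Mostowski collapse. A model with the code in its well-founded part decodes it correctly. So (H$_\kappa$) applies to all such sets, and (H) holds if and only if every (H$_\kappa$) holds.

Call an internal model *full* if its $\omega$ is the natural numbers object $\mathbb N$ and its finitely iterated power sets of $\omega$ are the corresponding power objects. A full model has the same higher-order arithmetic as the topos.

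**Theorem A.** *The following are equivalent.*

1. *(H).*
2. *Every tripos topos hosts IZF.*
3. *Every topos with a geometric morphism to a tripos topos hosts IZF.*
4. *Every subtopos of a nested realizability topos induced by a local operator hosts IZF.*
5. *Every realizability topos $\mathbf{RT}(A)$ hosts IZF.*

*Under (H), the models in (2) can be chosen full.*

**Theorem B.** *For each infinite cardinal $\kappa$ the following are equivalent.*

1. *(H$_\kappa$).*
2. *$\mathbf{RT}(A,A_\#)$, $\mathbf{RT}_r(A,A_\#)$ and $\mathbf{RT}_m(A,A_\#)$ host IZF whenever $|A|\le\kappa$.*
3. *$\mathbf{RT}(A)$ hosts IZF whenever $|A|\le\kappa$.*

*Moreover, the effective topos hosts IZF if and only if ZF has an ω-model.*

**Proposition C.** *(H) holds in every transitive model of ZFC.*

Thus (H) is weaker in consistency strength than the existence of a single transitive model of ZFC. All five statements of Theorem A hold in the least transitive model of ZFC, which contains no inaccessible and no transitive model of ZF. By Theorem A, no further weakening of the hypothesis is possible.

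These results concern internal models. The classes of small maps of [MS] are defined from an inaccessible, and for them we answer van Oosten's question recorded in [MS, §3.3].

**Theorem D.** *For every inaccessible $\kappa>|A|$, the logical functor $F:\mathbf{RT}(A,A_\#)\to\mathbf{RT}(A)$ preserves the initial ZF-algebra of the $\kappa$-small maps.*

To prove that (H) suffices, we run the familiar construction by names, as in [MM], inside a possibly ill-founded model. The main work is the converse in Section 4. It assumes nothing about the internal model beyond the first-order axioms.

## 2. Constructing models

A tripos $\mathsf T$ can be presented by a set $\Sigma$ with operations $\top,\bot,\wedge,\vee,\to$ and $\bigwedge,\bigvee:\mathcal P(\Sigma)\to\Sigma$; see [Mi2, §2]. Predicates on $I$ are functions $I\to\Sigma$. Connectives act pointwise, and quantifiers along a function are computed by applying $\bigwedge$ or $\bigvee$ to the values on each fibre.

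A predicate is *valid* if it is equivalent to $\top$. Intuitionistic logic is sound, including for quantifiers over sets that depend on the other variables. Any function of those variables with values in the range of a quantifier may be used as a witness.

Let $N\models\mathrm{ZF}$, and let $\Sigma_0\subseteq\Sigma$ belong to $\operatorname{wfp}(N)$. We impose two conditions. The first is:

**(N1)** $\Sigma_0$ contains $\top,\bot$ and is closed under $\wedge,\vee,\to$ and under $\bigwedge,\bigvee$ of subsets belonging to $N$. These restricted operations belong to $N$.

In $N$, define recursively a *name* to be a function from a set of names to $\Sigma_0$. Externally the names form a set $W$. Write $D(x)\subseteq W$ for the set of $N$-elements of the domain of $x$. By (N1) and Separation in $N$, the $N$-definable functions $W^r\to\Sigma_0$ are closed under the connectives and under quantification over $W$ or $D(x)$. The second condition is:

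**(N2)** For every $N$-definable $\varphi:W^{1+r}\to\Sigma_0$, the following predicate of $\bar z$ is valid:
$$\forall x\,\big((\forall y\in D(x)\ \varphi(y,\bar z))\to\varphi(x,\bar z)\big)\to\forall x\,\varphi(x,\bar z).$$

Condition (N2) needs proof, since the relation $y\in D(x)$ may be ill-founded.

**Lemma 2.1.** *Conditions (N1) and (N2) can be met in each of these cases:*

*(a) $\mathsf T$ is the tripos of an implicative algebra whose underlying structure $(\mathbb A,\le,\to)$ belongs to $\operatorname{wfp}(N)$.*

*(b) $\mathsf T$ is the nested realizability tripos and $(A,A_\#,\cdot)\in\operatorname{wfp}(N)$.*

*Proof.* In both cases fix $\bar z$, and let $h$ be the value of the antecedent in (N2).

(a) Take $\Sigma_0=\Sigma=\mathbb A$. The operation $\bigwedge$ is the lattice meet, which $N$ computes correctly. The other operations are defined from meets and $\to$. This gives (N1).

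We use three facts from [Mi1]. Application satisfies $ab\le c$ if and only if $a\le b\to c$. Closed pure λ-terms lie in the separator. If $t$ β-reduces to $t'$, then $t\le t'$.

So Turing's fixed point combinator $\Theta$ lies in the separator, and $\Theta h\le h(\Theta h)$. If $\Theta h\le\varphi(y)$ for all $y\in D(x)$, it follows that $\Theta h\le\varphi(x)$. Induction on rank inside $N$ gives $\Theta h\le\varphi(x)$ for every name $x$. Hence $\Theta\le h\to\bigwedge_x\varphi(x)$, whatever $\bar z$ is.

(b) Here $\Sigma$ consists of the pairs $P=(P_p,P_a)$ of potential and actual realizers, with $P_p\subseteq A$ and $P_a\subseteq P_p\cap A_\#$. Use the connectives of [MS]. Let $\bigvee$ be componentwise union, and put $\bigwedge S=\bigcap_{P\in S}(\top\to P)$. The empty intersection is $\top=(A,A_\#)$. Let $\Sigma_0$ be $\Sigma$ as computed in $N$. All these operations are absolute, so (N1) holds.

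The recursion theorem gives $\theta\in A_\#$ such that $\theta a$ is always defined and
$$\theta ab\simeq ab(\theta a).\tag{1}$$
Let $a\in h_p$. If $\theta a\in(\top\to\varphi(y))_p$ for all $y\in D(x)$, then $\theta a\in(\top\to\varphi(x))_p$ by (1). By induction in $N$ this holds for every $x$. For $a\in h_a$, the same induction then works for actual realizers. So $\theta$ realizes (N2). ∎

**Proposition 2.2.** *Under (N1) and (N2), $\mathbf{Set}[\mathsf T]$ hosts IZF. The model is full if also $\Sigma_0=\Sigma$ and $V_\lambda\subseteq\operatorname{wfp}(N)$, where $\lambda=\operatorname{rank}(\Sigma)+\omega\cdot2$.*

*Proof.* Write $\forall y\,\varepsilon\,x\ \varphi$ for $\forall y\in D(x)\,(x(y)\to\varphi)$, and $\exists y\,\varepsilon\,x\ \varphi$ for $\exists y\in D(x)\,(x(y)\wedge\varphi)$. Define by recursion in $N$
$$x\approx y\ :=\ (\forall x'\,\varepsilon\,x\ \exists y'\,\varepsilon\,y\ \,x'\approx y')\wedge(\forall y'\,\varepsilon\,y\ \exists x'\,\varepsilon\,x\ \,x'\approx y').$$
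Interpret equality by $\approx$, and $x\in y$ by $\exists y'\,\varepsilon\,y\ \,x\approx y'$. Every formula then has an $N$-definable value.

Apply (N2) to each of the predicates
$$x\approx x,\qquad \forall y\,(x\approx y\to y\approx x),\qquad \forall y\forall z\,(x\approx y\wedge y\approx z\to x\approx z).$$
Each induction step follows by unfolding $\approx$ once. So $\approx$ is an equivalence relation in the logic of $\mathsf T$. The definitions now show that $\in$ respects $\approx$ and that Extensionality is valid.

Therefore $M=(W,\approx)$ is an object of the topos with a relation $\in$, and its first-order logic is the interpretation just given. All formulas respect $\approx$, so $\forall y\in x$ and $\exists y\in x$ are equivalent to $\forall y\,\varepsilon\,x$ and $\exists y\,\varepsilon\,x$. In particular, (N2) gives ∈-induction.

For a set $B$ of names in $N$, let $\widehat B$ be the name with domain $B$ and constant value $\top$. We give witnesses for the other axioms. Because Separation holds, supersets suffice.

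*Separation.* Use the name $y\mapsto x(y)\wedge\varphi(y)$ with domain $D(x)$.

*Pairing and Union.* Use $\widehat B$ with $B=\{x,y\}$ and $B=\bigcup_{y\in D(x)}D(y)$ respectively.

*Power set.* Let $B$ be the set of all functions $D(x)\to\Sigma_0$ in $N$. For any $z$, the Separation witness for $x\cap z$ belongs to $B$. Hence $z\subseteq x\to z\in\widehat B$ is valid.

*Infinity.* Composing these witnesses gives an $N$-definable $s:W\to W$ for which "$s(x)=x\cup\{x\}$" is valid. Use $w=\widehat B$, where $B=\{s^n(\emptyset):n\in\omega\}$ is computed in $N$.

*Collection.* Fix $x$ and the parameters of $\varphi$. Collection in $N$, applied over $D(x)\times\Sigma_0$, gives a set $B$ of names such that
$$\{\varphi(y,z):z\in B\}=\{\varphi(y,z):z\in W\}\qquad\text{for every }y\in D(x).$$
The operation $\bigvee$ has the same value on both sides, so $\widehat B$ is a witness.

Now assume the additional hypotheses, and let $x\in V_\lambda$ be a name. Quantification over the power object of $M$ is quantification over predicates $S:W\to\Sigma$, under the hypothesis that $S$ respects $\approx$. Every restriction $S{\restriction}D(x)$ is a name. Under the further hypothesis that $S$ is contained in $x$, this name has exactly the members of $S$ as its elements.

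So $M$ contains every internal subset of $x$. Apply this to $w$ and its iterated Power set witnesses, which all lie in $V_\lambda$. Then $\omega^M$ satisfies induction for all internal subsets, so it is $\mathbb N$. Its iterated power sets in $M$ are the full power objects. ∎

## 3. Subtoposes, and the sufficiency of (H)

We use Grayson's theorem [Gr]; see also [Be]. It says that, provably in IZF, for every complete Heyting algebra $\mathbb H$, each axiom of IZF has value $\top$ in the Heyting-valued universe $V^{\mathbb H}$. The canonical names satisfy
$$[\![z\in\check x]\!]=\bigvee_{y\in x}[\![z=\check y]\!].\tag{2}$$

**Lemma 3.1.** *Let $M$ be a model of IZF in a topos $\mathcal E$, and let $j$ be a local operator with sheafification $\mathsf a:\mathcal E\to\mathcal E_j$. Suppose that the predicate $j(\emptyset\in p)$ of $p\in M$ is definable in $M$ with global parameters. Then $\mathcal E_j$ has a model $M_j$ of IZF and a map $c:\mathsf aM\to M_j$ satisfying*
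$$z\in c(x)\ \leftrightarrow\ \exists y\,\big(y\mathrel{\mathsf a(\in)}x\wedge z=c(y)\big).\tag{3}$$

*Proof.* By hypothesis, $j$ induces in $M$ a nucleus on $\mathcal P(\{\emptyset\})$. Its fixed points form a complete Heyting algebra $\mathbb H$ in $M$. Meets and implications in $\mathbb H$ are those of $\mathcal P(\{\emptyset\})$, and joins are closures of unions.

Let $W'\subseteq M$ be the object of $\mathbb H$-names. For each formula $\varphi$, the condition $\emptyset\in[\![\varphi]\!]$ defines a $j$-closed subobject of a power of $W'$. These subobjects are obtained from the atomic ones by using $\wedge,\to,\forall$ as in $\mathcal E$, and by applying $j$ after $\bot,\vee,\exists$. Under the correspondence between closed subobjects of $X$ and subobjects of $\mathsf aX$, these are the logical operations of $\mathcal E_j$.

By Grayson's theorem, $\mathsf aW'$ therefore satisfies IZF, with equality interpreted by a congruence. Let $M_j$ be the quotient, and let $c$ be induced by $x\mapsto\check x$. Then (2) gives (3). ∎

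In $\mathbf{RT}(A)$, the $\neg\neg$-sheaves form the category of sets, and sheafification is the global sections functor [vO]. We call a statement *true* if it holds in $\mathbf{RT}(A)$. A true existential statement has a global witness. Taking $j=\neg\neg$ gives the following.

**Corollary 3.2.** *Let $M$ be a model of IZF in $\mathbf{RT}(A)$. There are a model $N$ of ZF and a map $c$ from the global elements of $M$ to $N$ with this property: the $N$-elements of $c(x)$ are exactly the $c(y)$ for which $y\in x$ is true.*

**Proof of Theorem A, (1)⇒(2)⇒(3)⇒(4)⇒(5).** Every tripos is isomorphic to the tripos of an implicative algebra [Mi2, Theorem 1.1]. By (H), choose $N$ with a sufficiently large $V_\lambda$ in its well-founded part. Lemma 2.1(a) and Proposition 2.2 give a full model. This proves (2).

For (3), factor a geometric morphism $\mathcal F\to\mathbf{Set}[\mathsf T]$ as a hyperconnected morphism $\mathcal F\to\mathcal L$ followed by a localic one [Jo, A4.6]. Then $\mathcal L$ is the topos of sheaves on an internal frame in $\mathbf{Set}[\mathsf T]$. Such a topos is a tripos topos, by Pitts's iteration theorem [Pi; vO, §2.7]. So $\mathcal L$ hosts IZF. Hyperconnected morphisms are open, so their inverse images preserve first-order logic [Jo, C3.1]. Hence $\mathcal F$ hosts IZF.

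Statement (4) is a special case of (3), and (5) is a special case of (4). ∎

**Proof of Theorem B, (1)⇒(2)⇒(3).** Replace $(A,A_\#,\cdot)$ by a copy of hereditary cardinality at most $\kappa$. Then (H$_\kappa$), Lemma 2.1(b) and Proposition 2.2 give a model in $\mathbf{RT}(A,A_\#)$.

The name $\{(\emptyset,u)\}$ is a global element of this model, and it contains $\emptyset$ with truth value $u$. So Lemma 3.1 applies to $u\to(-)$ and to $u\vee(-)$. This proves (2), and (3) is a special case. ∎

## 4. The converse

We prove the following theorem. It gives (3)⇒(1) in Theorem B, and hence (5)⇒(1) in Theorem A.

**Theorem 4.1.** *For every infinite cardinal $\kappa$ and every $X\subseteq\kappa$, there is a pca $A$ with $|A|\le\kappa$ such that, if $\mathbf{RT}(A)$ hosts IZF, then $X\in\operatorname{wfp}(N)$ for some model $N$ of ZF.*

The pca will compute few numerical functions, which forces every internal model to have standard natural numbers. It will also make a certain operator on subsets of $\mathbb N$ arithmetically definable. Closure under this operator and under unions will force the model to contain a chain of length $\kappa$. Generating a long chain from countably many truth values is in the spirit of Solovay's proof of the Gaifman–Hales theorem [So].

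### 4.1 Standard natural numbers

For $i=0,1$, let $E_i$ be the set of $m$ such that Turing machine $m$ outputs $i$ on input $m$. A *separating set* contains $E_0$ and is disjoint from $E_1$. No separating set is computable.

The next lemma is the Tennenbaum argument of McCarty [Mc] and van den Berg and van Oosten [BO], applied to a general pca.

**Lemma 4.2.** *Suppose no element of $A$ computes, on numerals, the characteristic function of a separating set. Then for every model $M$ of IZF in $\mathbf{RT}(A)$, the numeral map $\iota:\mathbb N\to\omega^M$ is an isomorphism.*

*Proof.* By hypothesis, $\mathbf{RT}(A)$ satisfies "there is no decidable separating set". It also satisfies Markov's principle, realized by unbounded search.

Argue internally. The map $\iota$ is injective and preserves primitive recursive functions. Primitive recursive relations on $\omega^M$ are decidable, since IZF proves this.

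Let $d\in\omega^M$, and suppose $d\ne\iota n$ for all $n$. By induction, $\iota n<d$ for all $n$. Then
$$\{m\in\mathbb N: M\models\text{“machine $\iota m$ outputs $0$ on input $\iota m$ within $d$ steps”}\}$$
is a decidable separating set, a contradiction. Markov's principle now gives $n$ with $d=\iota n$. ∎

**Proof of the last assertion of Theorem B.** An ω-model contains Kleene's first pca $\mathcal K_1$ in its well-founded part. As in Section 3, this gives a model in the effective topos $\mathbf{RT}(\mathcal K_1)$.

Conversely, let $M$ be a model in that topos. By Lemma 4.2, the global elements of $\omega^M$ are the numerals. In Corollary 3.2, induction gives $c(\iota n)=n$, and so $c(\omega^M)=\omega\in\operatorname{wfp}(N)$. ∎

### 4.2 A space and an oracle

Fix $X\subseteq\kappa$. Put $Y=\omega\times\kappa$, call $\{k\}\times\kappa$ its *level $k$*, and let $Y_k$ be the union of the levels $l\ge k$. Order $Y$ by
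$$(k,\alpha)\prec(l,\beta)\iff k<l\text{ and }\beta<\alpha.$$
The open sets are $\emptyset$ and the upward closed sets that contain some $Y_k$. The sets $\{y':y'\succeq y\}\cup Y_k$ form a base $L$ of cardinality at most $\kappa$. Write $\Rightarrow$ for Heyting implication of open sets. We need three facts.

- **(T1)** Finite intersections of nonempty opens are nonempty. Any intersection of opens containing a fixed $Y_k$ is open.
- **(T2)** If $V'\ne\emptyset$, then $V\Rightarrow V'$ is the set of $y$ such that every $y'\succeq y$ in $V$ lies in $V'$.
- **(T3)** The open set $(V\Rightarrow Y_{k+1})\Rightarrow Y_{k+1}$ contains $Y_{k+1}$ and agrees with $V$ on level $k$.

Fact (T1) is immediate. The set described in (T2) is the implication of upward closed sets, and it is open because it contains $V'$. Fact (T3) follows from (T2), since everything strictly above a point of level $k$ lies in $Y_{k+1}$.

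For $Z\subseteq\kappa$, define the open sets
$$[Z]_k=(\{k\}\times Z)\cup Y_{k+1}.$$
Let $Z_0=\{\alpha+1:\alpha<\kappa\}$ and $Z_1=\{\alpha+1:\alpha\in X\}$, and put
$$U_{3k}=Y_k,\qquad U_{3k+1}=[Z_0]_k,\qquad U_{3k+2}=[Z_1]_k.$$

**Lemma 4.3.** *There is an arithmetical $G:\omega\times\omega\to\{0,1\}$ such that:*

*(G1) no oracle machine computes a column $G(n,-)$ from $G$ without querying that column;*

*(G2) $G$ computes no separating set.*

*Proof.* We use the finite extension method of Kleene and Post [KP]. Each step below is computable from the halting problem. Let $g$ be the finite part of $G$ built so far, and let $e$ be a machine.

For (G1), choose $m$ with $(n,m)\notin\operatorname{dom}g$. Suppose $e$ halts on $m$, using some finite extension of $g$, without querying column $n$. Then adopt such an extension, with its value at $(n,m)$ set to differ from the output.

For (G2), the recursion theorem gives a machine $m$ that searches for a finite extension of $g$ with which $e$ outputs $0$ or $1$ on input $m$, and returns that output. Adopt the extension if one is found. Then $e^G(m)=i$ implies $m\in E_i$, for $i=0,1$. So $e^G$ is not the characteristic function of a separating set.

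Interleave these steps with steps making $G$ total. ∎

### 4.3 The pca

Let $A=\omega\times L^{<\omega}$, so $|A|\le\kappa$. An element consists of a number and a finite list of basic open sets. Programs may copy or discard list entries, and may use them to gain access to columns of $G$.

For a list $t$, define a partial oracle $G^t$ as follows. A query $(J,n,m)$ receives the answer $G(n,m)$ if $J$ is a set of positions in $t$ and
$$\bigcap_{i\in J}t_i\subseteq U_n.$$
The empty intersection is $Y$. Any other query makes the computation diverge.

To compute $(e,t)\cdot(n,t')$, let $v$ be the concatenation of $t$ and $t'$. Run machine $e$ with oracle $G^v$ on input $\langle n,\operatorname{length}t,\operatorname{length}t'\rangle$. If it outputs $\langle n',\rho\rangle$, where $\rho$ is a finite list of positions in $v$, the result is $(n',v\circ\rho)$. Otherwise the application is undefined.

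Call an element *pure* if its list is empty. Define the *support* of $(e,t)$ by $\sigma(e,t)=\bigcap_i t_i$. It is a nonempty open set, and it equals $Y$ for pure elements.

**Lemma 4.4.** *$A$ is a pca with pure combinators $\mathsf k,\mathsf s$. Hence its pairing combinator $\mathsf p$, projections and numerals $\underline n$ are pure. Moreover:*

*(a) $\sigma(ab)\supseteq\sigma(a)\cap\sigma(b)$ whenever $ab$ is defined, and $\sigma(\mathsf pab)=\sigma(a)\cap\sigma(b)$.*

*(b) If $a$ computes a total function on numerals, that function is computable from $G$ by querying only columns $n$ with $\sigma(a)\subseteq U_n$.*

*(c) There is a pure $q$ with $q\,a\,\underline n\,\underline m=\underline{G(n,m)}$ whenever $\sigma(a)\subseteq U_n$.*

*Proof.* Call a partial function $f:A^r\rightharpoonup A$ *programmable* if some machine computes it in the following sense. The machine receives the numbers and list lengths of the arguments, and has the oracle $G^v$ for their concatenated list $v$. It returns the number of the result and the positions in $v$ that form its list. It diverges where $f$ is undefined.

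Projections and application are programmable. Programmable functions are closed under composition. Indeed, intermediate lists can be stored as lists $\rho$ of positions in $v$. A query $(J,n,m)$ to $G^{v\circ\rho}$ with valid positions is then simulated exactly, including divergence, by the query $(\rho[J],n,m)$ to $G^v$.

By the s-m-n theorem, each programmable $f$ has a pure representative $e$ such that $ea_1\cdots a_{r-1}$ is defined and $ea_1\cdots a_r\simeq f(a_1,\dots,a_r)$. The partial applications store the numbers and lengths in a machine index and concatenate the lists. Taking $f(a,b)=a$ and $f(a,b,c)\simeq ac(bc)$ gives $\mathsf k$ and $\mathsf s$.

The conversion from $(n,\emptyset)$ to $\underline n$ is programmable by iteration. The reverse conversion is represented by a pure element, using primitive recursion in the pca.

The inclusion in (a) holds because application creates no new list entries. Applying it to $\mathsf p$ and to the two projections gives the equality.

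In (b), all the computations halt, so all their queries are answered. An answered query concerns a column $n$ with $\sigma(a)\subseteq U_n$, and its answer can be read from $G$.

For (c), make the query $(J,n,m)$, where $J$ consists of all positions in the list of $a$. ∎

By (b) and (G2), Lemma 4.2 applies to $A$.

### 4.4 Open sets as propositions

For an open set $V$ and a proposition $P\subseteq A$, put
$$V^*=\{a:\sigma(a)\subseteq V\},\qquad |P|=\bigcup_{a\in P}\sigma(a).$$
Since $L$ is a base, $|V^*|=V$.

Write $\equiv$ for *uniform* equivalence. This means that both implications have realizers that may take the numerical variables as inputs, but do not depend on any other data.

**Lemma 4.5.**

1. $(P\to V^*)\equiv(|P|\Rightarrow V)^*$.
2. $V_0^*\wedge V_1^*\equiv(V_0\cap V_1)^*$.
3. $(\forall n\in\mathbb N\ V_n^*)\equiv(\operatorname{int}\bigcap_nV_n)^*$.
4. $|\exists n\in\mathbb N\ V_n^*|=\bigcup_nV_n$.
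5. *There is a formula $\delta(n)$ of first-order arithmetic with $\delta(n)\equiv U_n^*$.*

*Proof.* Parts 1–4 use Lemma 4.4(a).

1. If $e\in(P\to V^*)$ and $a\in P$, then $\sigma(e)\cap\sigma(a)\subseteq\sigma(ea)\subseteq V$. So $\sigma(e)\subseteq(|P|\Rightarrow V)$. Conversely, if $e$ satisfies this last inclusion, then $\mathsf pe\in(P\to V^*)$.

2. Use the identity in one direction and $a\mapsto\mathsf paa$ in the other.

3. If $e\underline n\in V_n^*$ for all $n$, then the open set $\sigma(e)$ lies in every $V_n$. For the converse use $a\mapsto\mathsf ka$.

4. The realizers are the elements $\mathsf p\underline na$ with $a\in V_n^*$, and $\sigma(\mathsf p\underline na)=\sigma(a)$.

5. Choose a formula $g(n,m)$ defining $G(n,m)=1$ that contains no $\vee$ or $\exists$ and begins with a negation. Negative arithmetical formulas are realized exactly when they hold classically. So every element realizes $g(n,m)$ if $G(n,m)=1$, and none does otherwise. Put
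$$\delta(n):=\forall m\,\big(g(n,m)\vee\neg g(n,m)\big).$$
Lemma 4.4(c) gives a uniform realizer of $U_n^*\to\delta(n)$. Conversely, let $r$ realize $\delta(n)$. Applying a pure element to $r$ gives an element $d$ that computes column $n$. By (G1) and Lemma 4.4(b), $\sigma(d)\subseteq U_n$. Since $\sigma(r)\subseteq\sigma(d)$, we have $r\in U_n^*$. ∎

### 4.5 A definable successor operator

Internal subsets of $\mathbb N$ are represented by sequences $S=(S_l)_{l\in\omega}$ of propositions, where $S_l$ is the value of $l\in S$. A statement holds for all elements of $\mathcal P(\mathbb N)$ if it is realized uniformly in such sequences.

For $Z\subseteq\kappa$, let $C_Z$ be the sequence $([Z]_k^*)_k$. In particular, $C_\xi$ is defined for ordinals $\xi\le\kappa$. For any sequence $S$, put
$$\gamma(S)=\{\alpha<\kappa:\ \{l\}\times\alpha\subseteq|S_l|\text{ for all sufficiently large }l\}.$$
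This is an initial segment of $\kappa$, hence an ordinal. Directly from the definition,
$$\gamma(\emptyset)=1,\qquad\gamma(C_\xi)=\min(\xi+1,\kappa).\tag{4}$$

**Lemma 4.6.** *If $S\subseteq S'$ is true, then $\gamma(S)\le\gamma(S')$. The statement $C_Z\subseteq C_{Z'}$ is realized by a fixed element when $Z\subseteq Z'$, and has no realizer otherwise.*

*Proof.* If $e$ realizes $S\subseteq S'$, then $\sigma(e)\cap|S_l|\subseteq|S'_l|$ for all $l$, by Lemma 4.4(a). The set $\sigma(e)$ contains all sufficiently high levels. So, for large $l$, the level $l$ part of $|S_l|$ is contained in $|S'_l|$.

This proves the first assertion. It also shows that $C_Z\subseteq C_{Z'}$ can be realized only if $Z\subseteq Z'$. In that case $\lambda l\,a.\,a$ realizes it. ∎

Abbreviate $(P\to Y_{k+1}^*)\to Y_{k+1}^*$ by $\partial_kP$. Define $\Phi:\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ by
$$k\in\Phi(S)\ :\iff\ Y_k^*\wedge\partial_k\,\exists m\,\forall n\ \partial_k\big(Y_l^*\to\partial_l(l\in S)\big),$$
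where $l$ stands for $k+1+m+n$. Since $Y_k^*\equiv\delta(3k)$, the operator $\Phi$ is defined by an arithmetical formula in $S$.

**Lemma 4.7.** *$\Phi(S)=C_{\gamma(S)}$ is realized uniformly in $S$.*

*Proof.* By Lemma 4.5(1) and (T3), $\partial_kP\equiv V^*$ for an open set $V$ that contains $Y_{k+1}$ and agrees with $|P|$ on level $k$. We evaluate the formula from the inside outwards.

First, $\partial_l(l\in S)\equiv V_l^*$, where $V_l$ contains $Y_{l+1}$ and agrees with $|S_l|$ on level $l$. Next, $Y_l^*\to V_l^*$ is equivalent to $(Y_l\Rightarrow V_l)^*$. Since $k<l$, (T2) gives
$$(k,\alpha)\in(Y_l\Rightarrow V_l)\iff\{l\}\times\alpha\subseteq|S_l|.$$

Applying the inner $\partial_k$ leaves level $k$ unchanged and makes these open sets contain $Y_{k+1}$. By (T1) and Lemma 4.5(3), $\forall n$ then takes their intersection.

By Lemma 4.5(4), applying $\partial_k\exists m$ yields an open set that contains $Y_{k+1}$ and agrees on level $k$ with the union over $m$ of those intersections. Its level $k$ is therefore $\{k\}\times\gamma(S)$.

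Finally, conjunction with $Y_k^*$ removes the lower levels and gives $[\gamma(S)]_k^*$. Every equivalence used was uniform. ∎

Let $\nabla(\kappa+1)$ be the assembly on the set $\kappa+1$ in which every element of $A$ realizes every point. By Lemma 4.6, $\xi\mapsto C_\xi$ defines a monomorphism $\nabla(\kappa+1)\to\mathcal P(\mathbb N)$. Inclusion pulls back to the $\neg\neg$-closed relation given by the ordinal order. By Lemma 4.7, $\Phi$ factors through this monomorphism.

### 4.6 Proof of Theorem 4.1

Let $M$ be any model of IZF in $\mathbf{RT}(A)$. By Lemma 4.2, identify $\omega^M$ with $\mathbb N$. By Extensionality, $\mathcal P(\omega)^M$ is then a subobject of $\mathcal P(\mathbb N)$.

Arithmetical formulas with parameters in this subobject have the same meaning in $M$ as in the topos. So $\Phi$ is definable in $M$. Also,
$$C_{Z_0}=\{k:\delta(3k+1)\}\quad\text{and}\quad C_{Z_1}=\{k:\delta(3k+2)\}$$
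are global elements of $M$.

Form in $M$ the set
$$K=\{\Phi(S):S\subseteq\omega\}.$$
Its object of elements is a subobject of $\nabla(\kappa+1)$. It is therefore an assembly, with underlying set
$$B=\{\xi\le\kappa:\ C_\xi\in K\text{ is true}\}.$$
By Lemma 4.7, $\gamma(S)\in B$ for every global element $S$ of $\mathcal P(\omega)^M$.

**Claim.** $\alpha+1\in B$ for every $\alpha<\kappa$.

We use external induction on $\alpha$. By (4), $1\in B$, and $\xi+1\in B$ whenever $\xi\in B$ and $\xi<\kappa$. This handles zero and successors.

Let $\alpha$ be a limit ordinal. If $B\subseteq\alpha$, put $I=K$. Otherwise let $\eta=\min(B\setminus\alpha)$. Then $C_\eta$ is a global element of $M$, and we form in $M$
$$I=\{C\in K:\neg(C_\eta\subseteq C)\}.$$
In both cases $I$ is a global element of $M$, and its elements form the subassembly of $K$ on $B\cap\alpha$.

Let $S=\bigcup I$, computed in $M$. The inclusions $C_\xi\subseteq C_\alpha$ for $\xi<\alpha$ have a common realizer, so $S\subseteq C_\alpha$ is true. By the induction hypothesis, $C_{\beta+1}\subseteq S$ is true for each $\beta<\alpha$. Lemma 4.6 and (4) give
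$$\alpha\le\gamma(S)\le\alpha+1.$$
Thus $\alpha\in B$ or $\alpha+1\in B$, and in either case $\alpha+1\in B$. This proves the claim.

Now form in $M$, for $i=0,1$, the sets
$$K_i=\{C\in K:\neg(\Phi(C)\cap C_{Z_i}\subseteq C)\}.$$
By (4), Lemma 4.7 and Lemma 4.5(2), we have uniformly
$$\Phi(C_\xi)\cap C_{Z_i}=C_{(\xi+1)\cap Z_i}.$$
By Lemma 4.6, the condition defining $K_i$ holds at $C_\xi$ exactly when $\xi\in Z_i$. The claim gives $Z_i\subseteq B$, so $K_i$ is the subassembly of $K$ on $Z_i$.

Order $K_0$ by putting $C'<C$ if $\neg(C\subseteq C')$. This is the $\neg\neg$-closed relation given by the ordinal order on $Z_0$. It satisfies transfinite induction in the topos, as follows.

Let $a$ realize the induction step for a predicate $\varphi$, suppressing the trivial realizers of $<$. Take $\theta$ as in (1). External induction on $\xi$ shows that $\theta ar$ realizes $\varphi(\xi)$ whenever $r$ realizes $\xi$ in $K_0$. This realizer does not depend on $\varphi$.

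In particular, $M$ satisfies induction along $<$. IZF proves the recursion theorem for such a relation on a set. So we may define in $M$
$$\pi(C)=\{\pi(C'):C'\in K_0,\ C'<C\}\quad(C\in K_0),\qquad b=\{\pi(C):C\in K_1\}.$$
True existential statements have global witnesses. Hence the global members of $\pi(C_{\alpha+1})$ are exactly the $\pi(C_{\beta+1})$ with $\beta<\alpha$. Those of $b$ are exactly the $\pi(C_{\alpha+1})$ with $\alpha\in X$.

Take $N$ and $c$ from Corollary 3.2. By induction on $\alpha<\kappa$, the element $c(\pi(C_{\alpha+1}))$ lies in $\operatorname{wfp}(N)$ and equals $\alpha$. Therefore $c(b)=X\in\operatorname{wfp}(N)$. ∎

This completes the proofs of Theorems A and B.

## 5. Proof of Proposition C

We use the standard absoluteness of well-foundedness of trees.

Let $\mathfrak M$ be a transitive model of ZFC, and let $x\in\mathfrak M$. Choose an infinite transitive set $t\in\mathfrak M$ with $x\in t$. List all formulas as $\varphi_0,\varphi_1,\dots$, effectively and with subformulas first.

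In $\mathfrak M$, let $D$ be the union of $t$ and disjoint copies $t_0,t_1,\dots$ of $t$. Still in $\mathfrak M$, let $\mathcal T$ be the tree of finite sequences $(B_0,\dots,B_n)$ of structures for the language of set theory, with universes contained in $D$, such that:

- each $B_i$ extends $(t,\in)$ and gives no element of $t$ a new member;
- $B_i$ satisfies those $\varphi_j$ with $j<i$ that are axioms of ZF;
- $B_i$ is a substructure of $B_{i+1}$, and each $\varphi_j$ with $j<i$ is absolute between them.

Externally, $\mathcal T$ has an infinite branch. To build it, use Reflection and Löwenheim–Skolem in $\mathfrak M$ to choose successively sets $t\subseteq X_0\subseteq X_1\subseteq\cdots$. Each $X_i$ belongs to $\mathfrak M$ and has the cardinality of $t$ there, and the $\varphi_j$ with $j<i$ are absolute between $X_i$ and $\mathfrak M$. Transport the new elements at stage $i$ into $t_i$ by an injection in $\mathfrak M$. Every finite initial segment of the resulting sequence belongs to $\mathcal T$.

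If $\mathfrak M$ contained no infinite branch, it would contain an ordinal rank function for $\mathcal T$. Its ordinals are well-founded, so this contradicts the external branch. Hence $\mathfrak M$ contains a branch $(B_i)_{i\in\omega}$.

Work in $\mathfrak M$, and let $N=\bigcup_iB_i$. The elementary chain argument shows, by induction on $j$, that $\varphi_j$ is absolute between $B_i$ and $N$ for $i>j$. So $N\models\mathrm{ZF}$. No element of $t$ has new members in $N$, and therefore $x\in t\subseteq\operatorname{wfp}(N)$. ∎

## 6. Proof of Theorem D

The logical functor $F$ forgets actual realizers [MS, §3.2]. In both toposes, the small maps are those covered, through a quasipullback, by maps of assemblies with fibres of cardinality less than $\kappa$.

Let $\pi:E\to U$ be the generic small map constructed in [MS, Theorem 3.1]. Then $F\pi$ is a small map of assemblies over a constant object. Every assembly on a subset of $\kappa$ of cardinality less than $\kappa$ occurs as one of its fibres. So every small map of assemblies in $\mathbf{RT}(A)$ is a pullback of $F\pi$, and $F\pi$ is a universal family.

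The object $\mathcal P_s(Z)\subseteq\mathcal P(Z)$ of small subsets is defined from a universal family by the formula "some fibre of the family maps onto $S$". Since $F$ is logical, it preserves $\mathcal P_s$ and its membership relation.

The initial ZF-algebra $V$ has the following properties [JM, Chapter II; KO]:

- (i) The map $x\mapsto\{y:y\in x\}$ is an isomorphism $V\to\mathcal P_s(V)$.
- (ii) Every subobject $V'\subseteq V$ satisfying $\forall x\,((\forall y\in x\ \,y\in V')\to x\in V')$ is all of $V$.

Its order is inclusion, its suprema are unions, and its successor is the singleton map.

Apply (ii) to the internal intersection of all subsets with the displayed closure property. This shows that (ii) is equivalent to a sentence of higher-order logic. Hence $FV$ satisfies both (i) and (ii).

It remains to show that any two structures $V_1,V_2$ satisfying (i) and (ii) are isomorphic. Argue internally. Let $R\subseteq V_1\times V_2$ be the least fixed point of
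$$xRy\iff(\forall x'\in x\ \exists y'\in y\ \,x'Ry')\wedge(\forall y'\in y\ \exists x'\in x\ \,x'Ry').$$

We show by ∈-induction that each $x$ is related to exactly one $y$. If this holds for all members of $x$, their images form a small subset of $V_2$. By (i), that subset is the set of members of a unique $y$, and this $y$ is the unique element with $xRy$.

By symmetry $R$ is a bijection. By its defining equation it preserves and reflects membership. It therefore preserves inclusion, unions and singletons. So $FV$ is the initial ZF-algebra of $\mathbf{RT}(A)$. ∎
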